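\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=30mm,vmargin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\BH}{\mathbb B(\mathcal H)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ec}{e_{\mathrm c}}
\newcommand{\IIone}{\mathrm{II}_1}

\title{The reciprocal Lie--Trotter formula for operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A63; Secondary 15A42, 46L10, 46L51}
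\keywords{Reciprocal power limit, Kato's limit theorem, modular law, von Neumann algebra, maximal abelian subalgebra}

\begin{document}

\begin{abstract}
For positive matrices, Audenaert and Hiai showed that
$$
(A^{p/2}B^pA^{p/2})^{1/p}
$$
converges as $p\to\infty$. We determine when this is true for operators.
(1) In an arbitrary factor, we characterize the operators $A$ for which the limit exists for every $B$, both in the strong and in the weak topology. In a $\IIone$ factor, strong convergence holds exactly when $A$ is diagonalizable, and weak convergence exactly when the continuous part of $A$ generates a maximal abelian subalgebra.
(2) Under the condition for strong convergence we give an explicit formula for the limit. It covers all matrices, all compact $A$, and Kato's limit theorem.
(3) In a finite von Neumann algebra, the limit always exists in distribution, and we compute it.
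As a consequence, the Audenaert--Hiai theorem holds in a von Neumann algebra if and only if the algebra is finite of type I.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra on a separable complex Hilbert space $\cH$, and let $\cM^+$ be its positive cone. We write $[X]$ for the projection onto the closed range of $X$, and $P^\perp=1-P$ for a projection $P$. Finite projections are understood in the sense of Murray and von Neumann; in $\BH$ they are those of finite rank. Our reference for von Neumann algebras is~\cite{KR}.

For $A,B\in\cM^+$ and $p>0$, put
\[
 G_p=G_p(A,B)=(A^{p/2}B^pA^{p/2})^{1/p}.
\]
The spectral measure of $A$ is denoted by $E$, and we set
\[
 e_a=E(\{a\}),\qquad \ec=1-\sum_a e_a,\qquad F_t=1_{(-\infty,t]}(B).
\]
We call $A$ diagonalizable if $\ec=0$. The von Neumann algebra generated by $A$ is $W^*(A)$. All limits in $p$ are taken as $p\to\infty$.

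The Lie--Trotter formula describes $G_p$ for small $p$. Audenaert and Hiai~\cite{AH} proved that, for matrices, $G_p$ also converges for large $p$. They used antisymmetric tensor powers, and identified the limit when the eigenvectors of $A$ and $B$ are in general position. Answering a question of Bourin and Lee~\cite{BL}, Aouichaoui and Lee~\cite[Section~6]{AL} deduced the convergence of the matrices
\begin{equation}\label{eq:AL}
 \Bigl(A^{p/2}\Bigl\{\sum_{k=1}^m Z_k^*B_k^pZ_k\Bigr\}A^{p/2}\Bigr)^{1/p}.
\end{equation}
This includes the existence of Kato's limit~\cite{Kato}. For $A=1$, the limit was computed by Hiai~\cite{Hiai}.

Kato's theorem holds for operators, by monotonicity in $p$, and so does the convergence of $G_p$ when $A$ is a projection; see~\cite{ACS} for related limits. Moreover, Haagerup and Schultz~\cite{HS} proved that $|X^n|^{1/n}$ converges strongly for every $X$ in a $\IIone$ factor. One could therefore expect $G_p$ to converge at least in finite algebras. We are not aware of an earlier treatment of this question, and the answer turns out to be different.

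Consider the following condition on $A$:
\begin{equation}\label{F}\tag{F}
 \text{if $0<a\le b$ and $E[a,b]\ne0$, then $E[0,a)$ or $E(b,\infty)$ is finite.}
\end{equation}
It is automatic in a finite algebra. Our main result, Theorem~\ref{thm:main}, states that in any factor:
\begin{itemize}
\item $G_p$ converges strongly for every $B$ if and only if \eqref{F} holds and $A$ is diagonalizable;
\item $G_p$ converges weakly for every $B$ if and only if \eqref{F} holds and $W^*(A)\ec$ is maximal abelian in $\ec\cM\ec$.
\end{itemize}
In the first case,
\begin{equation}\label{eq:formula}
 \lim_{p\to\infty}G_p
 =\sum_{a>0}a\int_0^\infty\Bigl(e_a-\bigl[e_a\bigl(F_t\wedge E[a,\infty)\bigr)\bigr]\Bigr)\,dt,
\end{equation}
where the sum runs over the eigenvalues of $A$. Thus weak convergence can fail in $\BH$ when $A$ has three eigenvalues, and it can fail in every $\IIone$ factor.

What remains true for all pairs in a finite algebra is convergence in distribution. If $\tau$ is a faithful normal tracial state, we show that
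\[
 \pi\bigl([a,\infty)\times[0,t]\bigr)=\tau\bigl(E[a,\infty)\wedge F_t\bigr)
\]
defines a probability measure, and that the pair $(A,G_p)$ converges in joint distribution to the commuting pair $(a,ab)$, where $(a,b)$ has law $\pi$.

Section~\ref{sec:eigen} proves \eqref{eq:formula} from the modular law for projections and extends the convergence of \eqref{eq:AL} to operators. Section~\ref{sec:continuous} treats continuous spectrum and finite algebras. Section~\ref{sec:examples} constructs the divergent examples. Section~\ref{sec:main} proves the characterization.

\section{Eigenspaces and the modular law}\label{sec:eigen}

Put $T_p=B^{p/2}A^{p/2}$, so that $G_p^p=T_p^*T_p$, and let $\Pi_p$ be the spectral measure of $G_p$. We have $\norm{G_p}\le\norm A\norm B$. For $p\ge1$, operator monotonicity of $t^{1/p}$ gives $G_p\le\norm BA$, and hence
\begin{equation}\label{eq:nearzero}
 \norm{G_pE[0,c]}^2\le c\,\norm A\norm B^2\qquad(c\ge0).
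\end{equation}
In particular $G_pe_0=0$. For $r>0$ and $x,w\in\cH$, the spectral theorem gives
\begin{equation}\label{eq:cheb}
 \norm{\Pi_p(r,\infty)x}\le r^{-p/2}\norm{T_px},
 \qquad
 \norm{\Pi_p[0,r]T_p^*w}\le r^{p/2}\norm w .
\end{equation}
The first half of the next definition is modelled on the description of invariant subspaces in~\cite{HS}.

\begin{definition}
Let $s>0$. A vector $x$ is $s$-small if there are $x_p\to x$ with $\norm{T_px_p}=O(s^{p/2})$. It is $s$-large if there are $w_p$ with $T_p^*w_p\to x$ and $\norm{w_p}=O(s^{-p/2})$.
\end{definition}

By \eqref{eq:cheb}, a norm limit $x$ of $s$-small vectors satisfies $\Pi_p(r,\infty)x\to0$ for all $r>s$. A norm limit $x$ of $s$-large vectors satisfies $\Pi_p[0,r]x\to0$ for all $r<s$.

\begin{lemma}\label{lem:criterion}
Let $e$ be a projection and let $(R_s)_{s>0}$ be an increasing family of subprojections of $e$, with $R_s=e$ for $s\ge\ell$. Suppose that, for each $s$, the $s$-small vectors are dense in $R_s\cH$ and the $s$-large vectors are dense in $(e-R_s)\cH$. Then
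\[
 G_pe\longrightarrow L:=\int_0^\ell(e-R_s)\,ds\qquad\text{strongly}.
\]
\end{lemma}

\begin{proof}
Let $h=\ell/N$ and $R_0=0$. For $x\in e\cH$, put $x_k=(R_{kh}-R_{(k-1)h})x$, $1\le k\le N$. Then $\norm{(L-kh)x_k}\le h\norm{x_k}$. By the observation preceding the lemma, the spectral measure of $G_p$ at $x_k$ has vanishing mass outside $[(k-2)h,(k+1)h]$. As $G_p$ is bounded,
\[
 \limsup_p\norm{(G_p-kh)x_k}\le2h\norm{x_k}.
\]
Therefore
\[
 \limsup_p\norm{(G_p-L)x}\le3h\sum_k\norm{x_k}\le3\ell N^{-1/2}\norm x,
\]
and we let $N\to\infty$.
\end{proof}

Finiteness enters through the following form of the modular law. The argument is classical.

\begin{lemma}\label{lem:modular}
Let $e_-,e,e_+,F\in\cM$ be projections with $e_-+e+e_+=1$. If $e_-$ or $e_+$ is finite, then
\[
 \bigl[e\bigl(F\wedge(e+e_+)\bigr)\bigr]+\bigl[e\bigl(F^\perp\wedge(e_-+e)\bigr)\bigr]=e .
\]
\end{lemma}

\begin{proof}
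By symmetry, assume that $k=e_-$ is finite. Put $f=F^\perp$, $g=k+e$, and
\[
 h=(f\vee k)\wedge g,\qquad h_0=(f\wedge g)\vee k .
\]
Then $k\le h_0\le h\le g$. The complement in $e$ of the first projection in the statement is $e\wedge(F\wedge k^\perp)^\perp=h-k$. The second projection is $h_0-k$. So we must show that $h=h_0$.

Both $h$ and $h_0$ have join $f\vee k$ with $f$, and meet $f\wedge g$ with $f$. Kaplansky's formula $P\vee Q-Q\sim P-P\wedge Q$ gives
\[
 h-f\wedge g\ \sim\ f\vee k-f\ \sim\ h_0-f\wedge g,
 \qquad f\vee k-f\sim k-k\wedge f .
\]
Thus $h-f\wedge g$ is finite and equivalent to its subprojection $h_0-f\wedge g$. Hence $h=h_0$.
\end{proof}

For an interval $I=[a,b]$ with $0<a\le b$, define
\[
 P_{I,t}=\bigl[E(I)\bigl(F_t\wedge E[a,\infty)\bigr)\bigr].
\]
This projection increases with $t$ and equals $E(I)$ for $t\ge\norm B$. If $E[0,a)$ or $E(b,\infty)$ is finite, Lemma~\ref{lem:modular} gives
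\begin{equation}\label{eq:dual}
 E(I)-P_{I,t}=\bigl[E(I)\bigl(F_t^\perp\wedge E[0,b]\bigr)\bigr].
\end{equation}

\begin{theorem}\label{thm:eigen}
Let $A,B\in\cM^+$, and let $a>0$ be an eigenvalue of $A$ such that $E[0,a)$ or $E(a,\infty)$ is finite. Then
\[
 G_pe_a\longrightarrow a\int_0^\infty(e_a-P_{\{a\},t})\,dt\qquad\text{strongly}.
\]
In particular, if $A$ is diagonalizable and satisfies \eqref{F}, then \eqref{eq:formula} holds in the strong topology.
\end{theorem}

\begin{proof}
Fix $t>0$. If $y$ is in the range of $F_t\wedge E[a,\infty)$, then
\[
 x_p=(a/A)^{p/2}y\longrightarrow e_ay,
 \qquad
 \norm{T_px_p}=a^{p/2}\norm{B^{p/2}y}\le(at)^{p/2}\norm y .
\]
So $e_ay$ is $at$-small. If $w$ is in the range of $F_t^\perp\wedge E[0,a]$, put $w_p=a^{-p/2}B^{-p/2}w$. Then
\[
 T_p^*w_p=(A/a)^{p/2}w\longrightarrow e_aw,
 \qquad
 \norm{w_p}\le(at)^{-p/2}\norm w .
\]
So $e_aw$ is $at$-large. By \eqref{eq:dual}, Lemma~\ref{lem:criterion} applies with $e=e_a$ and $R_s=P_{\{a\},s/a}$. The last assertion follows because $G_p$ is bounded and $G_pe_0=0$.
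\end{proof}

\begin{remark}
Let $A=\diag(a_1,\ldots,a_n)$ with $a_1>\cdots>a_n>0$. The limit is $\diag(a_1\beta_1,\ldots,a_n\beta_n)$, where $\beta_i$ is the least $t$ such that the range of $F_t$ contains a vector whose last nonzero coordinate is the $i$th. The $\beta_i$ are the eigenvalues of $B$, ordered by the relative position of the two spectral flags in the Bruhat decomposition. In general position they decrease, and we recover the formula of~\cite{AH}.
\end{remark}

We now pass to \eqref{eq:AL}, using a dilation as in~\cite{AL}.

\begin{corollary}\label{cor:sums}
Let $A\in\cM^+$ be diagonalizable, with $E(a,\infty)$ finite for every eigenvalue $a>0$. For $B_1,\ldots,B_m\in\cM^+$ and $Z_1,\ldots,Z_m\in\cM$, the operators \eqref{eq:AL} converge strongly. The limit is given by \eqref{eq:formula}, where now $F_t$ is the projection onto
\[
 \bigcap_{k=1}^m\ker\bigl(1_{(t,\infty)}(B_k)Z_k\bigr).
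\]
If $A$ is compact, the convergence holds in norm.
\end{corollary}

\begin{proof}
Choose $c>0$ with $\sum_kZ_k^*Z_k\le c^2$, and let $V:\cH\to\cH^{m+1}$ be the isometry with entries
\[
 c^{-1}Z_1,\ \ldots,\ c^{-1}Z_m,\ c^{-1}\Bigl(c^2-\sum_kZ_k^*Z_k\Bigr)^{1/2}.
\]
In $\mathbb M_{m+1}(\cM)$, put $\widetilde A=VAV^*$ and $\widetilde B=B_1\oplus\cdots\oplus B_m\oplus0$. The operator \eqref{eq:AL} equals $c^{2/p}V^*G_p(\widetilde A,\widetilde B)V$. For $t\ge0$, the vector $Vx$ lies in the range of $1_{[0,t]}(\widetilde B)$ exactly when $x\in F_t\cH$. Theorem~\ref{thm:eigen} gives the strong limit. If $A$ is compact, so is $\widetilde A$. Strong convergence is then uniform on the finite-dimensional range of $1_{(\varepsilon,\infty)}(\widetilde A)$, and \eqref{eq:nearzero} controls the complement.
\end{proof}

For $A=Z_k=1$, the limit has spectral projections $\bigwedge_k1_{[0,t]}(B_k)$. This is Kato's theorem.

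\section{Continuous spectrum and finite algebras}\label{sec:continuous}

In this section $\tau$ is a faithful normal semifinite trace on $\cM$, and $\norm X_2=\tau(X^*X)^{1/2}$. An interval $I=[a,b]$ with $0<a<b$ is called \emph{admissible} if $a$ and $b$ are not eigenvalues of $A$, and one of $E[a,\infty)$, $E[0,b]$ has finite trace. Then $E(I)$ has finite trace and \eqref{eq:dual} holds. Since $A$ is invertible on $E(I)\cH$, we can define
\[
 Q_{I,t}(p)=[A^{-p/2}P_{I,t}].
\]
These projections increase with $t$, and
\begin{equation}\label{eq:Q}
 \tau(Q_{I,t}(p))=\tau(P_{I,t}),
 \qquad
 E(I)-Q_{I,t}(p)=\bigl[A^{p/2}(E(I)-P_{I,t})\bigr].
\end{equation}
They need not converge, but they follow the spectral projections of $G_p$.

\begin{lemma}\label{lem:moving}
Let $I=[a,b]$ be admissible and $t>0$. Then
\begin{align*}
 \norm{\Pi_p(r,\infty)\,Q_{I,t}(p)}_2&\longrightarrow0\qquad(r>bt),\\
 \norm{\Pi_p[0,r]\,(E(I)-Q_{I,t}(p))}_2&\longrightarrow0\qquad(0<r<at).
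\end{align*}
\end{lemma}

\begin{proof}
Put $e=E(I)$, $P=P_{I,t}$ and $K=F_t\wedge E[a,\infty)$, so that $P$ is the support of $eKe$. For $\delta>0$ and $a<b'<b$, let
\[
 P_0=1_{[\delta^2,1]}(eKe)\wedge E[a,b']\le P .
\]
We have
\[
 \tau(P-P_0)\le\tau\bigl(1_{(0,\delta^2)}(eKe)\bigr)+\tau(E(b',b]),
\]
which is as small as we wish for suitable $\delta$ and $b'$.

Let $x\in P_0\cH$. The vector $y=K(eKe)^{-1}x$ lies in $K\cH$ and satisfies $ey=x$ and $\norm y\le\norm x/\delta$. Put $\xi=A^{-p/2}x$ and $\xi'=A^{-p/2}y$. Since $\norm x\le b'^{\,p/2}\norm\xi$ and $y-x\in E(b,\infty)\cH$,
\[
 \norm{\xi'-\xi}\le\delta^{-1}(b'/b)^{p/2}\norm\xi,
 \qquad
 \norm{T_p\xi'}\le t^{p/2}\norm y\le\delta^{-1}(bt)^{p/2}\norm\xi .
\]
By \eqref{eq:cheb},
\[
 \norm{\Pi_p(r,\infty)[A^{-p/2}P_0]}\le\delta^{-1}\bigl((b'/b)^{p/2}+(bt/r)^{p/2}\bigr)\longrightarrow0 .
\]
The projection $Q_{I,t}(p)-[A^{-p/2}P_0]$ has trace $\tau(P-P_0)$ for all $p$. This proves the first assertion.

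For the second, let $K'=F_t^\perp\wedge E[0,b]$. By \eqref{eq:dual}, $e-P$ is the support of $eK'e$. For $a<a'<b$, put
\[
 P_0'=1_{[\delta^2,1]}(eK'e)\wedge E[a',b],
\]
whose trace can again be made arbitrarily close to $\tau(e-P)$. Each $x\in P_0'\cH$ has the form $ew$ with $w\in K'\cH$ and $\norm w\le\norm x/\delta$. Put $\xi=A^{p/2}x$ and $\xi'=A^{p/2}w=T_p^*B^{-p/2}w$. Then $\norm x\le a'^{\,-p/2}\norm\xi$, so
\[
 \norm{\xi'-\xi}\le\delta^{-1}(a/a')^{p/2}\norm\xi,
 \qquad
 \norm{\Pi_p[0,r]\xi'}\le\delta^{-1}(r/at)^{p/2}\norm\xi .
\]
Thus $\norm{\Pi_p[0,r][A^{p/2}P_0']}\to0$, and we conclude as before, using \eqref{eq:Q}.
\end{proof}

Let $J$ be admissible and $0<\varepsilon<1$. As $A$ has only countably many eigenvalues, we can divide $J$ into admissible intervals $I_k=[a_{k-1},a_k]$ of length at most $\varepsilon$. Put $t_j=j\varepsilon$ for $0\le j\le N$, where $N$ is the least positive integer with $t_N\ge\norm B$. Define
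\[
 r_{k1}(p)=Q_{I_k,t_1}(p),
 \qquad
 r_{kj}(p)=Q_{I_k,t_j}(p)-Q_{I_k,t_{j-1}}(p)\quad(j\ge2).
\]
These projections are mutually orthogonal, their sum is $E(J)$, and their traces do not depend on $p$. Set
\[
 D_p=\sum_{k,j}a_kt_j\,r_{kj}(p).
\]

\begin{proposition}\label{prop:approx}
With this notation,
\begin{equation}\label{eq:approx}
 \limsup_p\norm{G_pE(J)-D_p}_2\le\varepsilon\,(\norm B+\max J)\,\tau(E(J))^{1/2}.
\end{equation}
Consequently, $\norm{G_pE(J)-E(J)G_p}_2\to0$ and $\tau(G_pE(J))$ converges.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moving}, $\norm{\Pi_p(\mathbb R\setminus O)r_{kj}(p)}_2\to0$ for every open interval $O$ containing $[a_{k-1}t_{j-1},a_kt_j]$. The latter interval has length at most $\varepsilon(\norm B+\max J)$. Hence
\[
 \limsup_p\norm{(G_p-a_kt_j)r_{kj}(p)}_2^2\le\varepsilon^2(\norm B+\max J)^2\,\tau(r_{kj}).
\]
Summing over $k$ and $j$ gives \eqref{eq:approx}. The consequences follow by letting $\varepsilon\to0$, since $D_p$ is self-adjoint, $D_p=E(J)D_p$, and $\tau(D_p)$ is independent of $p$.
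\end{proof}

\begin{theorem}\label{thm:law}
Let $\tau$ be a faithful normal tracial state on $\cM$, and let $A,B\in\cM^+$. There is a unique probability measure $\pi$ on $[0,\norm A]\times[0,\norm B]$ such that
\[
 \pi\bigl([a,\infty)\times[0,t]\bigr)=\tau\bigl(E[a,\infty)\wedge F_t\bigr)\qquad(a,t\ge0).
\]
Its marginals are the distributions of $A$ and $B$. For every polynomial $w$ in two noncommuting variables,
\begin{equation}\label{eq:law}
 \lim_{p\to\infty}\tau\bigl(w(A,G_p)\bigr)=\int w(a,ab)\,d\pi(a,b).
\end{equation}
In particular, $\norm{AG_p-G_pA}_2\to0$.
\end{theorem}

\begin{proof}
For real $a,t$, let $K_{a,t}=E[a,\infty)\wedge F_t$ and $\Phi(a,t)=\tau(K_{a,t})$. If $a<a'$, the right support of $E[a,a')K_{a,t}$ is $K_{a,t}-K_{a',t}$. So
\begin{equation}\label{eq:increment}
 \Phi(a,t)-\Phi(a',t)=\tau\bigl(\bigl[E[a,a')K_{a,t}\bigr]\bigr),
\end{equation}
and this is nondecreasing in $t$. Normality of $\tau$ gives $\Phi(a_n,t_n)\to\Phi(a,t)$ when $a_n\uparrow a$ and $t_n\downarrow t$. Also, $\Phi$ vanishes for $a>\norm A$ or $t<0$, equals $\tau(F_t)$ for $a\le0$, and equals $\tau(E[a,\infty))$ for $t\ge\norm B$. Thus $\Phi$ is a bivariate distribution function, and defines $\pi$ with the stated marginals. By \eqref{eq:increment}, $\tau(P_{I,t})=\pi(I\times[0,t])$ for admissible $I$.

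Choose an admissible interval $J$ with $\min J\le\varepsilon$ and $\norm A<\max J\le\norm A+2$. Put $A_\varepsilon=\sum_ka_kE(I_k)$. By \eqref{eq:nearzero} and \eqref{eq:approx},
\[
 \norm{A-A_\varepsilon}\le\varepsilon,
 \qquad
 \limsup_p\norm{G_p-D_p}_2\le C\sqrt\varepsilon,
\]
where $C$ depends only on $\norm A$ and $\norm B$. The operators $A_\varepsilon$ and $D_p$ commute, and
\[
 \tau(r_{kj}(p))=\pi\bigl(I_k\times(t_{j-1},t_j]\bigr),
\]
with $[0,t_1]$ in place of $(t_0,t_1]$. Their joint distribution is therefore the image of $\pi$ under a step function that is uniformly $O(\varepsilon)$-close to $(a,b)\mapsto(a,ab)$. Polynomials are Lipschitz for $\norm\cdot_2$ on norm-bounded sets, so \eqref{eq:law} follows by letting $\varepsilon\to0$. For the last assertion, take $w(x,y)=-(xy-yx)^2$.
\end{proof}

\begin{corollary}\label{cor:pair}
In Theorem~\ref{thm:law}, let $h(a)$ be the conditional expectation of $ab$ given $a$ under $\pi$. Then
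\begin{equation}\label{eq:variance}
 \lim_{p\to\infty}\norm{G_p-h(A)}_2^2=\int(ab-h(a))^2\,d\pi(a,b).
\end{equation}
If $W^*(A)$ is maximal abelian in $\cM$, then $G_p\to h(A)$ weakly, and the convergence is strong if and only if this integral is zero.
\end{corollary}

\begin{proof}
Approximation by polynomials in $L^2$ extends \eqref{eq:law} to
\[
 \tau(g(A)G_p)\longrightarrow\int g(a)\,ab\,d\pi=\tau(g(A)h(A))
\]
for bounded Borel $g$. Expanding the square gives \eqref{eq:variance}. Every weak cluster point of $G_p$ commutes with $A$. If $W^*(A)$ is maximal abelian, such a cluster point lies in $W^*(A)$, and the last display identifies it as $h(A)$. Finally, strong convergence and $\norm\cdot_2$-convergence agree on bounded sets.
\end{proof}

\begin{remark}
Free projections satisfy $\tau(P\wedge Q)=\max\{0,\tau(P)+\tau(Q)-1\}$; see~\cite{VDN}. So if $A$ and $B$ are free, $\pi$ is the increasing coupling of their distributions. If also $A$ has no eigenvalues, \eqref{eq:variance} shows that $G_p\to A\varphi(A)$ strongly, where $\varphi$ is the nondecreasing map carrying the distribution of $A$ to that of $B$.
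\end{remark}

\section{Divergent examples}\label{sec:examples}

All our examples use a gliding hump. We choose projections $B_1,B_2,\ldots$ and numbers $p_n\ge n$ in the order $B_1,p_1,B_2,p_2,\ldots$, in such a way that $B_{n+1}$ can be taken arbitrarily close to $B_n$ in norm. For fixed $p$, the map $B\mapsto G_p(A,B)$ is norm continuous. We may thus require
\[
 \norm{B_{n+1}-B_n}\le2^{-n},
 \qquad
 \norm{G_{p_k}(A,B_{n+1})-G_{p_k}(A,B_n)}\le2^{-n}\quad(k\le n).
\]
Then $B_n$ converges in norm to a projection $B$, and
\begin{equation}\label{eq:hump}
 \norm{G_{p_n}(A,B)-G_{p_n}(A,B_n)}\le2^{1-n}.
\end{equation}

\begin{proposition}\label{prop:infinite}
If $\cM$ is a factor and $A\in\cM^+$ does not satisfy \eqref{F}, there is a projection $B\in\cM$ such that $G_p(A,B)$ does not converge weakly.
\end{proposition}

\begin{proof}
Choose $0<a\le b$ such that $e=E[a,b]\ne0$ while $E[0,a)$ and $E(b,\infty)$ are infinite. In a factor on a separable space, an infinite projection dominates a sequence of mutually orthogonal copies of any projection. So there are partial isometries $V_k,W_k\in\cM$, $k\ge1$, with initial projection $e$ and mutually orthogonal final projections, such that
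\[
 V:=\sum_kV_kV_k^*\le E[0,a),
 \qquad
 \sum_kW_kW_k^*\le E(b,\infty).
\]
For finitely supported sequences $(\varepsilon_k)$ and $(\delta_k)$ of nonnegative numbers, consider the projection
\[
 \Bigl[V+\sum_k(\varepsilon_ke+\delta_kW_k)V_k^*\Bigr].
\]
It is the projection onto the graph of a bounded operator on $V\cH$, and depends norm continuously on the parameters. Its range is spanned by the vectors
\begin{equation}\label{eq:span}
 V_k\zeta+\varepsilon_k\zeta+\delta_kW_k\zeta,\qquad\zeta\in e\cH,\ k\ge1 .
\end{equation}
Start with all parameters zero, and give them small positive values one at a time, in the order $\varepsilon_1,\delta_1,\varepsilon_2,\delta_2,\ldots$. Let $B_1,B_2,\ldots$ be the resulting projections. Fix a unit vector $\xi\in e\cH$.

For $B_{2n-1}$, we have $\varepsilon_n>0$ and $\delta_n=0$. By \eqref{eq:span}, the vector
\[
 w_p=(e+\varepsilon_n^{-1}V_n)A^{-p/2}\xi
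\]
lies in the range of $B_{2n-1}$. It has norm $O(a^{-p/2})$, and
\[
 T_p^*w_p=\xi+\varepsilon_n^{-1}(A/a)^{p/2}V_n(a/A)^{p/2}\xi\longrightarrow\xi .
\]
Here we used that $(a/A)^{p/2}\xi$ converges and that $(A/a)^{p/2}E[0,a)\to0$ strongly. So $\xi$ is $a$-large, and
\[
 \liminf_p\,\langle G_p(A,B_{2n-1})\xi,\xi\rangle\ge a .
\]

For $B_{2n}$, put $Y=\sum_{k\le n}(\varepsilon_k/\delta_k)W_k$. The range of $e-Y$ is orthogonal to all the vectors \eqref{eq:span}. Hence
\[
 x_p=A^{-p/2}(e-Y)A^{p/2}\xi=\xi-(b/A)^{p/2}Y(A/b)^{p/2}\xi
\]
satisfies $T_px_p=0$ and $x_p\to\xi$. Therefore $G_p(A,B_{2n})\xi\to0$.

Choose $p_n$ so that $\langle G_{p_n}(A,B_n)\xi,\xi\rangle$ is at least $2a/3$ for odd $n$ and at most $a/3$ for even $n$. Then \eqref{eq:hump} completes the proof.
\end{proof}

In a finite algebra there is no room for this construction. We use instead the fact that mass can be moved upwards in a continuous spectrum infinitely often. For the rest of this section, $\cM$ is a $\IIone$ factor with tracial state $\tau$, and $A\in\cM^+$ is invertible and has no eigenvalues.

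\begin{definition}
Let $q,q'$ be projections commuting with $A$. We say that $q'$ is a lift of $q$ if
\[
 q'=q-u^*u+uu^*,\qquad u^*u\le q,\qquad uu^*\le q^\perp,
\]
where $u\in\cM$ is a partial isometry that is a finite sum of operators of the form $v=E(c,\infty)\,v\,E[0,c)$ with $c>0$. The number $c$ may depend on the summand.
\end{definition}

\begin{lemma}\label{lem:lifts}
Let $q_1,q_2,\ldots$ be projections commuting with $A$, each $q_{n+1}$ being a lift of $q_n$. There are a projection $B\in\cM$ and numbers $p_n\to\infty$ such that
\[
 \norm{G_{p_n}(A,B)-Aq_n}_2\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
For $S\in\cM$, write $S_p=A^{p/2}SA^{-p/2}$. Let $\mathcal G$ be the group of invertible $S$ such that $S_p$ and $S_p^{-1}$ are bounded for $p\ge0$ and tend to $1$ in $\norm\cdot_2$. These operators and their adjoints then tend to $1$ strongly.

We claim that if $S\in\mathcal G$ and $q$ is a projection commuting with $A$, then
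\begin{equation}\label{eq:claim}
 G_p(A,[Sq])\longrightarrow Aq\qquad\text{strongly}.
\end{equation}
Put $F=[Sq]$ and $R_s=1-qE(s,\infty)$. For $x\in R_s\cH$, let $x_p=(S_p^{-1})^*x$. Then $x_p\to x$. Since $F(S^{-1})^*q^\perp=0$,
\[
 \norm{T_px_p}=\norm{F(S^{-1})^*qA^{p/2}x}\le\norm{S^{-1}}s^{p/2}\norm x .
\]
For $x\in R_s^\perp\cH$, the vector $w_p=SA^{-p/2}x$ lies in $F\cH$, has norm $O(s^{-p/2})$, and satisfies $T_p^*w_p=S_px\to x$. Now Lemma~\ref{lem:criterion} gives \eqref{eq:claim}.

Next, let $q'$ be a lift of $q$ through $u$. For a summand $v$ of $u$,
\[
 A^{p/2}v^*A^{-p/2}=\bigl\{(A/c)^{p/2}E[0,c)\bigr\}\,v^*\,\bigl\{(c/A)^{p/2}E(c,\infty)\bigr\}
\]
is bounded and tends to $0$ in $\norm\cdot_2$. As $u^2=0$, it follows that $1+\varepsilon^{-1}u^*\in\mathcal G$ for every $\varepsilon>0$. Moreover,
\begin{equation}\label{eq:flip}
 (1+\varepsilon^{-1}u^*)q'\cH=(1+\varepsilon u)q\cH .
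\end{equation}
Indeed, both sides are the sum of $(q-u^*u)\cH$ and $\{\zeta+\varepsilon u\zeta:\zeta\in u^*u\cH\}$.

Let $S^{(1)}=1$ and $S^{(n+1)}=S^{(n)}(1+\varepsilon_n^{-1}u_n^*)$, where $u_n$ lifts $q_n$ to $q_{n+1}$. Put $B_n=[S^{(n)}q_n]$. By \eqref{eq:flip},
\[
 B_{n+1}=[S^{(n)}(1+\varepsilon_nu_n)q_n],
\]
which tends to $B_n$ in norm as $\varepsilon_n\to0$. By \eqref{eq:claim}, we can choose $p_n\ge n$ with $\norm{G_{p_n}(A,B_n)-Aq_n}_2\le1/n$. The lemma follows from \eqref{eq:hump}.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $A$ be an invertible positive operator without eigenvalues in a $\IIone$ factor $\cM$.
\begin{enumerate}
\item There is a projection $B\in\cM$ such that $G_p(A,B)$ does not converge strongly.
\item If $W^*(A)$ is not maximal abelian, there is a projection $B\in\cM$ such that $G_p(A,B)$ does not converge weakly.
\end{enumerate}
\end{proposition}

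\begin{proof}
The function $\psi(s)=\tau(E[0,s])$ is continuous. For a Borel set $I\subseteq[0,1]$, put $\widehat E(I)=E(\psi^{-1}(I))$. This projection has trace $|I|$. Suppose that an interval $I$ lies to the left of an interval $I'$, possibly with a common endpoint. Then $\widehat E(I)\le E[0,c)$ and $\widehat E(I')\le E(c,\infty)$ for some $c>0$. Recall also that projections of equal trace are equivalent in $\cM$.

(1) Let $q_n=\widehat E(I_n)$, where $I_n$ is the set of points whose $n$th binary digit is $0$. For each binary word $\omega$ of length $n-1$, the dyadic interval with digits $\omega01$ lies to the left of the one with digits $\omega10$. Choose a partial isometry from the projection of the first to that of the second. The sum over $\omega$ lifts $q_n$ to $q_{n+1}$. Since
\[
 \norm{Aq_n-Aq_{n+1}}_2\ge\norm{A^{-1}}^{-1}/\sqrt2,
\]
the projection $B$ of Lemma~\ref{lem:lifts} has the required property.

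(2) Choose a projection $q\notin W^*(A)$ commuting with $A$. Its conditional expectation onto $W^*(A)$ is a function $\rho(A)$ with $0\le\rho\le1$. This is not a projection, for otherwise faithfulness of $\tau$ would give $q=\rho(A)$. So $\delta\le\rho(A)\le1-\delta$ on some nonzero spectral projection $e$ of $A$, with $\delta>0$. For $B\le e$ we have $G_p(A,B)=G_p(Ae,B)$. We may therefore pass to $e\cM e$ and assume that
\begin{equation}\label{eq:density}
 \tau(q\widehat E(I))\ge\delta|I|,
 \qquad
 \tau(q^\perp\widehat E(I))\ge\delta|I|
\end{equation}
for every interval $I\subseteq[0,1]$.

Put $h_n=2^{-n-1}$, $c_1=0$ and $c_{n+1}=c_n+h_n$, so that $c_n<1/2$. Let
\[
 I_{n,k}=[c_n+(k-1)h_n,\ c_n+kh_n],\qquad1\le k\le2^n .
\]
Set $q^{(n)}=q$ for even $n$ and $q^{(n)}=q^\perp$ for odd $n$. By \eqref{eq:density} and continuity, $I_{n,k}$ has a subinterval $I'_{n,k}$ such that
\[
 r_{n,k}=q^{(n)}\widehat E(I'_{n,k})
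\]
has trace $\delta h_n$. Put $q_n=\sum_kr_{n,k}$. Then $\tau(q_n)=\delta/2$ and $q_nq_{n+1}=0$.

The interval $I_{n+1,2k-1}\cup I_{n+1,2k}=I_{n,k}+h_n$ lies to the right of $I_{n,k}$, and $r_{n+1,2k-1}+r_{n+1,2k}$ has the same trace as $r_{n,k}$. Hence $q_{n+1}$ is a lift of $q_n$. But $\tau(qAq_n)$ is zero for odd $n$ and at least $\norm{A^{-1}}^{-1}\delta/2$ for even $n$. For the projection $B$ of Lemma~\ref{lem:lifts}, the numbers $\tau(qG_p(A,B))$ therefore do not converge.
\end{proof}

\section{The characterization}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\cM$ be a factor on a separable Hilbert space, and let $A\in\cM^+$.
\begin{enumerate}
\item $(A^{p/2}B^pA^{p/2})^{1/p}$ converges strongly for every $B\in\cM^+$ if and only if $A$ satisfies \eqref{F} and is diagonalizable. The limit is then given by \eqref{eq:formula}.
\item $(A^{p/2}B^pA^{p/2})^{1/p}$ converges weakly for every $B\in\cM^+$ if and only if $A$ satisfies \eqref{F} and $W^*(A)\ec$ is maximal abelian in $\ec\cM\ec$.
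\end{enumerate}
In either case, if the condition fails, then convergence fails for some projection $B$.
\end{theorem}

\begin{proof}
If \eqref{F} fails, Proposition~\ref{prop:infinite} applies. Assume from now on that \eqref{F} holds. If $\ec=0$, both conditions are satisfied and Theorem~\ref{thm:eigen} gives strong convergence. So assume $\ec\ne0$.

In a type III factor, every nonzero projection is infinite, and \eqref{F} forces the spectrum of $A$ to have at most two points. Thus $\cM$ is semifinite. Let $\tau$ be its trace; finite projections are those of finite trace. Let $U$ be the union of the interiors of the admissible intervals. We first show that
\begin{equation}\label{eq:cover}
 \ec\le E(U).
\end{equation}
If $s>0$ and $s\notin U$, then $E[0,s+\delta]$ and $E[s-\delta,\infty)$ are infinite for all $\delta>0$. If $s_1<s_2$ are two such points and $[a,b]\subset(s_1,s_2)$, both $E[0,a)$ and $E(b,\infty)$ are therefore infinite. By \eqref{F}, $E(s_1,s_2)=0$. Hence, on the complement of $U$, the measure $E$ is carried by at most three points, one of which is $0$. This gives \eqref{eq:cover}.

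\emph{Failure of strong convergence.} By \eqref{eq:cover}, $e=\ec E(J)\ne0$ for some admissible $J$. The operator $Ae$ is invertible and has no eigenvalues in the finite factor $e\cM e$, which is thus of type $\IIone$. Proposition~\ref{prop:finite}(1) gives a projection $B\le e$ for which $G_p(A,B)=G_p(Ae,B)$ does not converge strongly. This proves (1).

\emph{Failure of weak convergence.} Suppose that some $X\in\ec\cM\ec$ commutes with $A$ and is not in $W^*(A)\ec$. Countably many admissible intervals cover $U$, so by \eqref{eq:cover} one of them satisfies $XE(J)\notin W^*(A)\ec$. With $e=\ec E(J)$, the algebra $W^*(A)e$ is not maximal abelian in $e\cM e$. Now apply Proposition~\ref{prop:finite}(2).

\emph{Weak convergence.} Suppose that $W^*(A)\ec$ is maximal abelian in $\ec\cM\ec$, and fix $B\in\cM^+$. Since $G_p$ is bounded, it is enough to show that it has only one weak cluster point. Let $X$ be one. By Theorem~\ref{thm:eigen}, $Xe_a$ is independent of the choice of $X$ and belongs to $e_a\cM e_a$ for each eigenvalue $a$. As $X$ is self-adjoint, it commutes with $\ec$, and $X\ec^\perp$ is independent of the choice of $X$.

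By Proposition~\ref{prop:approx}, $X$ commutes with $E(J)$ for every admissible $J$, and $\tau(XE(J))=\lim_p\tau(G_pE(J))$. Admissible intervals generate the Borel subsets of $U$. In view of \eqref{eq:cover}, $X\ec$ commutes with $A$, so $X\ec=g(A)\ec$ for a bounded Borel function $g$. The numbers
\[
 \tau\bigl(g(A)\ec E(J)\bigr)=\lim_p\tau(G_pE(J))-\tau\bigl(X\ec^\perp E(J)\bigr)
\]
do not depend on $X$, and they determine $g(A)\ec$. Hence $X$ is unique.
\end{proof}

\begin{remark}
In $\BH$, the inclusion \eqref{eq:cover} shows that \eqref{F} implies diagonalizability. So strong convergence for all $B$, weak convergence for all $B$, and \eqref{F} are equivalent. All three fail for $A=3\cdot1\oplus2\oplus1$ on $\ell^2\oplus\mathbb C\oplus\ell^2$. In a type III factor, all three hold exactly when the spectrum of $A$ has at most two points. The strong and weak statements differ only in type II.
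\end{remark}

\begin{corollary}\label{cor:algebras}
For a von Neumann algebra $\cM$ on a separable Hilbert space, the following are equivalent:
\begin{enumerate}
\item $G_p(A,B)$ converges strongly for all $A,B\in\cM^+$;
\item $G_p(A,B)$ converges weakly for all $A,B\in\cM^+$;
\item $\cM$ is finite of type I.
\end{enumerate}
\end{corollary}

\begin{proof}
A finite algebra of type I is a direct sum of algebras $L^\infty(\Omega_n;\mathbb M_n)$. In each summand $G_p$ is bounded and converges pointwise, by the matrix case. Dominated convergence gives (1), and (1) implies (2).

If (3) fails, $\cM$ has a central summand that is properly infinite or of type $\IIone$. Such a summand contains a copy of the hyperfinite $\IIone$ factor $\mathcal R\cong\mathcal R\otimes\mathbb M_2$. Take $A=A_0\otimes1$, where $A_0\in\mathcal R^+$ is invertible and has no eigenvalues. Then $W^*(A)$ is not maximal abelian in $\mathcal R\otimes\mathbb M_2$, and Proposition~\ref{prop:finite}(2) contradicts (2).
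\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns convergence for every $B$. For a single pair, Corollary~\ref{cor:pair} gives a necessary and sufficient condition when $\cM$ is finite and $W^*(A)$ is maximal abelian. We do not have such a condition for an arbitrary pair.
\end{remark}

\end{document}
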